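\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\NA}{\overline{\rm NA}}
\newcommand{\BC}{H^{1,1}_{\rm BC}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Supp}{\operatorname{Supp}}
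\newcommand{\eps}{\epsilon}

\title[Contractions via pseudoconvex neighborhoods]{Contractions of K\"ahler varieties via pseudoconvex neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Das and Hacon: the existence of pl contractions in every dimension, and the existence of flipping and divisorial contractions for compact K\"ahler dlt $3$-folds. Both follow from one blowing down criterion for klt pairs, which is proved by gluing plurisubharmonic functions and applying Nadel vanishing. The contractions are constructed without infinitesimal thickenings, without the blowing down theorems of Grauert, Fujiki and Bingener, and without running a minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extremal ray of a compact K\"ahler variety need not be supported by a line bundle, so its contraction cannot in general be obtained from a linear system. For $3$-folds this problem was studied in \cite{HP16}, \cite{CHP16} and \cite{DH20}. Das and Hacon \cite{DH23} repaired a gap in this literature and gave a unified treatment, which has two stages. They first construct pl contractions, by extending a morphism from a divisor to its infinitesimal thickenings and applying Fujiki's blowing down theorem \cite{Fuj75}. They then reach the general contraction of a $3$-fold through several auxiliary minimal model programs. The second stage uses existence and termination of flips in Fujiki's class $\mathcal C$, and the results of \cite{HaP24} on currents on singular spaces.

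Two other approaches have appeared since. H\"oring and Peternell \cite{HP24} contract a divisor to a curve on a terminal $3$-fold by means of thickenings and a theorem of Bingener. Hacon and Xie \cite{HX26} prove the much stronger transcendental base point free theorem in all dimensions. Their induction also passes through thickenings, and involves the minimal model program with scaling and a canonical bundle formula.

The aim of this article is to construct the contractions of \cite{DH23} directly. The first result is \cite[Theorem 1.1]{DH23}.

\begin{theorem}\label{t-pl}
Let $(X,S+B)$ be a plt pair, where $X$ is a $\Q$-factorial compact K\"ahler variety. Suppose that $-S|_S$ and $-(K_X+S+B)|_S$ are relatively ample for a contraction $\pi:S\to T$. Then $\pi$ is the restriction of a projective bimeromorphic morphism $p:X\to Z$ which has connected fibers and is an isomorphism on $X\setminus S$. When $p$ is small, its flip exists.
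\end{theorem}

The construction of $p$ also works for generalized pairs, see Remark \ref{r-gen}. As in \cite{DH23}, the flip is supplied by the theory of projective morphisms \cite{DHP24}, \cite{Fuj22} once $p$ is known to exist.

The second result is \cite[Theorem 1.2]{DH23}. We do not need the assumption, made there, that $K_X+B$ is pseudo-effective.

\begin{theorem}\label{t-three}
Let $(X,B)$ be a dlt pair, where $X$ is a $\Q$-factorial compact K\"ahler $3$-fold. Suppose that $\alpha=K_X+B+\omega$ is nef and big for a K\"ahler class $\omega$, and that $R=\alpha^\perp\cap\NA(X)$ is an extremal ray. Then $\alpha=f^*\alpha_Z$, where $f:X\to Z$ is a projective bimeromorphic morphism with connected fibers and $\alpha_Z$ is a K\"ahler class. If $f$ is divisorial, then $Z$ is $\Q$-factorial and $(Z,f_*B)$ is dlt, hence klt whenever $\lfloor f_*B\rfloor=0$.
\end{theorem}

The statement in \cite{DH23} reads ``klt'' without qualification. This cannot hold if a component of $\lfloor B\rfloor$ survives on $Z$, and ``dlt'' is what is proved there.

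We deduce both theorems from the following criterion, whose terminology is explained in Definition \ref{d-basic}.

\begin{theorem}\label{t-crit}
Let $(X,\Delta)$ be a klt pair, $N\subsetneq X$ a reduced closed analytic subset, and $\pi:N\to T$ a proper holomorphic map. Assume that, for every connected component $F$ of a fiber of $\pi$,
\begin{enumerate}
\item $-(K_X+\Delta)$ is K\"ahler near $F$, and
\item some neighborhood of $F$ carries a strictly plurisubharmonic function with log poles along $N$.
\end{enumerate}
Then there is a proper bimeromorphic morphism $p:X\to Z$ onto a normal variety whose fibers are the sets $F$ and the points of $X\setminus N$. It is an isomorphism on $X\setminus N$.
\end{theorem}

The main observation is that (2) alone gives $F$ a basis of pseudoconvex neighborhoods, by an elementary gluing of maxima (Lemma \ref{l-psc}). Nothing has to be extended to a thickening of $N$. On these neighborhoods (1) makes Nadel vanishing available, and this produces holomorphic functions which cut out $F$. Since the criterion imposes no condition on the singularities or the codimension of $N$, it applies on the $3$-fold $X$ itself, to small and divisorial rays alike. This removes the reduction to the pl case. Condition (1) cannot be dropped, by \cite[Proposition 3]{Fuj75}.

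Several of the ideas have a history. Blowing down by vanishing theorems on pseudoconvex neighborhoods goes back to Nakano \cite{Nak71} and Fujiki \cite{Fuj75}, who work under cohomological hypotheses on the conormal bundle. The gluing technique is Richberg's \cite{Ric68}. Takayama \cite{Tak98} proved that a pseudoconvex manifold with negative canonical bundle is holomorphically convex. Proposition \ref{p-cut} is a singular analogue of an easy case of his theorem, and we prove it by the Kawamata--Shokurov base point free method. In dimension $3$, the use of \cite{CT15}, the numerical analysis of the exceptional surface and the proof that $Z$ is K\"ahler are adapted from \cite{HP16} and \cite{DH23}.

For completeness we also recover \cite[Theorems 1.3 and 1.4]{DH23}. Their deduction from Theorem \ref{t-three} is that of Das and Hacon.

\begin{corollary}\label{c-mmp}
Let $(X,B)$ be a dlt pair on a compact K\"ahler $3$-fold, with $K_X+B$ pseudo-effective.
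\begin{enumerate}
\item We have $\NA(X)=\NA(X)_{K_X+B\geq0}+\sum_i\R^+[\Gamma_i]$ for at most countably many rational curves $\Gamma_i$ with $0<-(K_X+B)\cdot\Gamma_i\leq6$.
\item If $X$ is $\Q$-factorial, a finite sequence of flips and divisorial contractions leads to a model on which the log canonical class is nef.
\end{enumerate}
\end{corollary}

Section \ref{s-prelim} collects standard facts, and Section \ref{s-crit} contains the proof of Theorem \ref{t-crit}. Theorems \ref{t-pl} and \ref{t-three} are proved, independently of each other, in Sections \ref{s-pl} and \ref{s-three}. Corollary \ref{c-mmp} is deduced in Section \ref{s-mmp}.

\section{Preliminaries}\label{s-prelim}

Our terminology is that of \cite{KM98} for pairs and of \cite[\S3]{HP16} for classes and cones. In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\R$-divisor and $K_X+\Delta$ is $\R$-Cartier. $\Q$-factoriality includes the condition that $K_X$ is $\Q$-Cartier. A contraction is a proper morphism $\pi:S\to T$ with $\pi_*\OO_S=\OO_T$. Curves are compact and irreducible. We write $\BC(X)=H^1(X,\mathcal H_X)$, where $\mathcal H_X$ is the sheaf of real parts of holomorphic functions.

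Smooth and plurisubharmonic (psh) functions are defined through local embeddings. A function is strictly psh if it is locally the sum of a psh function and a smooth strictly psh function. On a normal variety, psh functions extend across analytic subsets of codimension at least $2$. For a proper morphism, a line bundle which is ample on every fiber is relatively ample \cite[\S1]{Nak87}.

\begin{definition}\label{d-basic}
Let $X$ be a variety, and $F,N\subset X$ closed analytic subsets with $F$ compact.
\begin{enumerate}
\item A class in $\BC(X)$ is \emph{K\"ahler near $F$} if its restriction to some neighborhood of $F$ contains a K\"ahler form.
\item An open subset of $X$ is \emph{pseudoconvex} if it has a continuous psh exhaustion function.
\item A function $\psi:V\to[-\infty,\infty)$ on an open subset of $X$ has \emph{log poles along $N$} if $e^\psi$ is continuous with zero set $N\cap V$, and every germ of a holomorphic function vanishing on $N$ is $O(e^{c\psi})$ for some $c>0$.
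\end{enumerate}
\end{definition}

By the Nullstellensatz, $\log\sum|f_j|^2$ has log poles along the common zero set of the holomorphic functions $f_j$.

\begin{lemma}[cf.\ {\cite[Proposition 3.3]{DP04}}]\label{l-near}
Let $F\subset X$ be a compact analytic subset and $\gamma\in\BC(X)$. Then $\gamma$ is K\"ahler near $F$ in each of the following cases:
\begin{enumerate}
\item $\gamma|_F$ is K\"ahler, for instance the class of an ample $\R$-line bundle;
\item $\dim F\leq1$ and $\gamma$ has positive degree on every curve in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta$ represent $\gamma$, and let $\theta|_F+dd^cv$ be a K\"ahler form. On finitely many open sets $V_j\subset X$ covering $F$, the function $v$ has smooth extensions $v_j$ with $\theta+dd^cv_j$ K\"ahler. Choose small smooth functions $\chi_j\geq0$, compactly supported in $V_j$, with $\max_j\chi_j>0$ on $F$. The $v_j$ agree on $F$, so a regularized maximum of the $v_j+\chi_j$ is a smooth function near $F$. It gives the required form.

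(2) Since $H^2(F,\OO_F)=0$, comparing the exponential sequence with $0\to\R\to\OO_F\to\mathcal H_F\to0$ shows that $\BC(F)$ is spanned by line bundles. Thus $\gamma|_F$ is the class of an ample $\R$-line bundle.
\end{proof}

\subsection{Multiplier ideals}
Let $(X,\Delta)$ be a pair and $\varphi$ a psh function. On a log resolution $\mu:Y\to X$ write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$ and $\Delta_Y=\sum d_iE_i$, and let $z_i$ be a local equation of $E_i$. The ideal $\JJ(\Delta,\varphi)\subset\OO_X$ consists of the functions $f$ for which
\begin{equation}\label{e-int}
\mu^*\big(|f|^2e^{-\varphi}\big)\prod|z_i|^{-2d_i}
\end{equation}
is locally integrable on $Y$. It does not depend on $\mu$. If $\varphi=c\log\sum|f_j|^2$, and the $\mu^*f_j$ generate $\OO_Y(-\sum a_iE_i)$ with $\sum E_i$ simple normal crossing, then
\begin{equation}\label{e-ord}
\JJ(\Delta,\varphi)=\{f:\operatorname{ord}_{E_i}\mu^*f\geq\lfloor d_i+ca_i\rfloor\text{ for all }i\}.
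\end{equation}

We need the following form of Nadel vanishing. We derive it from the $L^2$ estimates because $X$ is singular and our exhaustions are only continuous.

\begin{lemma}\label{l-nadel}
Let $(X,\Delta)$ be a pair such that $-(K_X+\Delta)$ contains a K\"ahler form $\eta$. If $U\Subset X$ is pseudoconvex and $\varphi$ is psh on $U$, then
\[H^0(U,\OO_X)\to H^0\big(U,\OO_X/\JJ(\Delta,\varphi)\big)\]
is surjective.
\end{lemma}

\begin{proof}
Take a projective log resolution $\mu$ of a neighborhood of $\overline U$. Then $Y=\mu^{-1}(U)$ has a K\"ahler form $\omega_Y$ and a continuous psh exhaustion $\Phi\geq0$. Richberg's regularization \cite[Lemma 2.15]{Dem92} gives a smooth $\Psi$ with $\Phi\leq\Psi\leq\Phi+1$ and $dd^c\Psi\geq-\omega_Y/(4\Phi+4)$. The K\"ahler metric $\omega_Y+dd^c(\Psi^2)\geq\frac12\omega_Y+2d\Psi\wedge d^c\Psi$ is complete.

Choose an exceptional integral divisor $A\geq0$ with $\Delta_Y+A\geq0$. For any convex increasing function $\kappa$, the line bundle $L=A-K_Y$ has a singular metric with curvature
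\[\mu^*\eta+[\Delta_Y+A]+dd^c(\mu^*\varphi+\kappa\circ\Phi)\geq\mu^*\eta.\]
By \cite[Th\'eor\`eme 5.1]{Dem82}, every $\bar\partial$-closed $(0,1)$-form with values in $K_Y+L$ which is $L^2$ with respect to this metric and $\mu^*\eta$ is $\bar\partial$ of an $L^2$ section. A function on $U$ defines a section of $K_Y+L=A$, and this section is locally $L^2$ exactly when \eqref{e-int} is locally integrable.

A section of $\OO_X/\JJ(\Delta,\varphi)$ is given by local holomorphic functions $f_j$ with $f_j-f_k\in\JJ(\Delta,\varphi)$. Let $\tilde f=\sum\rho_jf_j$, where $(\rho_j)$ is a smooth partition of unity on $U$. The norms $|\bar\partial\rho_j|_\eta$ are locally bounded on $U$, so $\bar\partial\tilde f=\sum_j(f_j-f_k)\bar\partial\rho_j$ is locally $L^2$ on $Y$. It is globally $L^2$ if $\kappa$ grows fast enough. Solve $\bar\partial w=\bar\partial\tilde f$ with $w\in L^2$. Then $f=\tilde f-w$ is a holomorphic section of $\OO_Y(A)$, that is, a holomorphic function on $U$. Each $f-f_k$ is locally $L^2$, and so lies in $\JJ(\Delta,\varphi)$.
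\end{proof}

\subsection{Facts used in dimension 3}
For a nef and big class $\alpha$, let $\Null(\alpha)$ be the union of the positive dimensional subvarieties $V$ with $\alpha^{\dim V}\cdot V=0$.

\begin{theorem}[{\cite[Theorem 1.1]{CT15}, \cite[Theorem 3.17]{Bou04}}]\label{t-ct}
Let $\theta$ be a smooth form in a nef and big class $\alpha$ on a compact K\"ahler manifold. There is a K\"ahler current $\theta+dd^c\varphi$ such that $\varphi$ is locally of the form $c\log\sum|f_j|^2+O(1)$, has polar set $\Null(\alpha)$, and is smooth elsewhere.
\end{theorem}

\begin{lemma}[{\cite[Proposition 3.15, Corollary 3.16, Lemma 3.3]{HP16}}]\label{l-hp}
Let $X$ be a normal compact K\"ahler $3$-fold with rational singularities.
\begin{enumerate}
\item A class which is non-negative on $\NA(X)$ is nef, and a class which is positive on $\NA(X)\setminus\{0\}$ is K\"ahler.
\item Let $f:X\to Z$ be a bimeromorphic morphism onto a normal variety with rational singularities. A class which has degree $0$ on all contracted curves lies in $f^*\BC(Z)$.
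\end{enumerate}
\end{lemma}

These two facts are independent of the contraction results of \cite{HP16}. Finally, we recall why the different bounds the conductor.

\begin{lemma}\label{l-diff}
Let $S$ be a prime divisor on a compact $\Q$-factorial klt $3$-fold $X$, with normalization $\nu:\bar S\to S$. Write $(K_X+S)|_{\bar S}=K_{\bar S}+D$, where $D$ is the different. Then $D\geq0$, and $\nu_*\OO_{\bar S}(-\lfloor D\rfloor)\subset\OO_S$ outside a finite set.
\end{lemma}

\begin{proof}
Discard finitely many points, so that $S$ is Cohen--Macaulay and $\bar S$ is smooth. As $X$ is Cohen--Macaulay, the residue map $\omega_X(S)\to\omega_S$ is surjective. By the definition of $D$, a residue has poles at most $D$ on $\bar S$. Hence
\[\nu_*\omega_{\bar S}\subset\omega_S\subset\nu_*\omega_{\bar S}(\lfloor D\rfloor).\]
So $D\geq0$, and $\nu_*\OO_{\bar S}(-\lfloor D\rfloor)$ multiplies $\omega_S$ into itself. It is therefore contained in $\mathcal Hom(\omega_S,\omega_S)=\OO_S$.
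\end{proof}

\section{Blowing down klt pairs}\label{s-crit}

In this section we prove Theorem \ref{t-crit}. The first two statements concern the following local situation. We are given a normal variety $X$, a reduced closed analytic subset $N\subsetneq X$, and
\begin{itemize}
\item a holomorphic map $g=(g_1,\dots,g_r):N\to\CC^r$ whose zero set $F$ is compact and connected;
\item a strictly psh function $\psi$ on $X$ with log poles along $N$.
\end{itemize}
We are free to shrink $X$ around $F$.

\begin{lemma}\label{l-psc}
The set $F$ has a basis of pseudoconvex neighborhoods in $X$.
\end{lemma}

\begin{proof}
Cover $F$ by finitely many open sets $V_j\Subset X$ such that $g$ extends to a holomorphic map $G_j$ on a neighborhood of $\overline V_j$. The differences $G_j-G_k$ vanish on $N$. After multiplying $\psi$ by a small positive constant, we therefore have
\[|G_j-G_k|\leq Ce^{2\psi}\quad\text{on }V_j\cap V_k.\]
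Choose smooth functions $\chi_j\geq0$, compactly supported in $V_j$, such that $\max_j\chi_j>0$ on $F$. Scale them so that every $\psi+\chi_j$ is psh. Then
\[u_j=|G_j|+e^{\psi+\chi_j}\]
is continuous and psh on $V_j$. Since $e^\psi$ vanishes on $F$, there are $\delta>0$ and a neighborhood $V$ of $F$ on which $\max_ke^{\chi_k}\geq1+\delta$ and $Ce^\psi\leq\delta$. For $x\in V$ put
\[u(x)=\max\{u_j(x):x\in V_j\}.\]

Suppose that $x\in V\cap V_j$ and $\chi_j(x)=0$, and pick $k$ with $e^{\chi_k(x)}\geq1+\delta$. At the point $x$ we have
\[u_j=|G_j|+e^\psi\leq|G_k|+(1+\delta)e^\psi\leq u_k.\]
So the maximum defining $u(x)$ is attained at an index $k$ with $x\in\Supp\chi_k$. As these supports are compact, near any point $x_0$ the function $u$ is the maximum of the fixed family $\{u_j:x_0\in V_j\}$. Thus $u\geq0$ is continuous and psh, and its zero set is $F$.

Given a neighborhood $V'\Subset V$ of $F$, choose $\eps>0$ with $u>\eps$ on $\partial V'$. Then $-\log(\eps-u)$ is a psh exhaustion of $V'\cap\{u<\eps\}$.
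\end{proof}

\begin{proposition}\label{p-cut}
Suppose in addition that $(X,\Delta)$ is klt and that $-(K_X+\Delta)$ is K\"ahler near $F$. Then $F$ is the common zero set of finitely many holomorphic functions on a neighborhood of $F$ in $X$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the set of germs along $F$ of holomorphic functions on $X$ which vanish on $F$. Write $F$ as a finite union of semianalytic Stein compact sets $K$. The rings $\OO_X(K)$ are Noetherian \cite[Th\'eor\`eme I.9]{Fri67}, so there are $f_1,\dots,f_l\in\mathfrak m$ which generate the same ideal as $\mathfrak m$ in each of them. Shrink $X$ so that the $f_j$ are defined on $X$ and $-(K_X+\Delta)$ is K\"ahler, and let $W$ be the common zero set of the $f_j$. Holomorphic functions are constant on $F$, and hence
\begin{equation}\label{e-const}
\text{every function holomorphic near $F$ is constant on $W$ near $F$.}
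\end{equation}
We will show in two steps that $W=F$ near $F$.

\begin{claim}
Near $F$ we have $W\subset N$.
\end{claim}

\begin{proof}
Let $U\Subset X$ be a pseudoconvex neighborhood of $F$. If the claim fails, some irreducible component $W'$ of $W\cap U$ meets $F$ and is not contained in $N$. Pick distinct points $x,y\in W'\setminus N$. Let $\lambda$ be a compactly supported function which is smooth away from $x$ and $y$, and equals $M\log|z|^2$ in local embeddings centered at these points, where $M\gg0$. For $C\gg0$ the function $\varphi=C\psi+\lambda$ is psh.

The pair $(X,\Delta)$ is klt and $\psi$ is locally bounded outside $N$, so $x$ and $y$ are isolated zeros of $\JJ(\Delta,\varphi)$. Lemma \ref{l-nadel} gives a holomorphic function $f$ on $U$ with $f(x)=1$ and $f(y)=0$. But $f$ is constant on $W'$, by \eqref{e-const} and the identity theorem.
\end{proof}

\begin{claim}
Near $F$ we have $W=F$.
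\end{claim}

\begin{proof}
Shrink $X$ so that $W\subset N$, and so that there is a log resolution $\mu:Y\to X$ of $(X,\Delta)$ and the ideal $(f_1,\dots,f_l)$ involving finitely many prime divisors $E_i$. We use the notation of \eqref{e-ord}, so $d_i<1$ and $W=\bigcup_{a_i>0}\mu(E_i)$. Choose a pseudoconvex neighborhood $U\Subset X$ of $F$ which avoids every $\mu(E_i)$ disjoint from $F$, and discard those indices.

If the claim fails, some remaining index satisfies $a_i>0$ and $\mu(E_i)\not\subset F$. Let $c>0$ be the minimum of $(1-d_i)/a_i$ over all such indices, attained say at $i=0$. Put
\[W_0=\mu(E_0),\qquad k_i=\lfloor d_i+ca_i\rfloor,\qquad \JJ=\JJ\Big(\Delta,c\log\sum|f_j|^2\Big).\]
If $k_i\geq1$, then $a_i>0$ and so $\mu(E_i)\subset N$. If $k_i\geq2$, then $\mu(E_i)\subset F$ by the choice of $c$. Moreover $k_0=1$. With $m=\max k_i$, formula \eqref{e-ord} therefore gives
\[\II_N\cap\II_F^m\subset\JJ\subset\II_{W_0}\quad\text{on }U.\]

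Since $W_0\subset N$ and $W_0\not\subset F$, some component of $g$, say $g_1$, is not identically zero on $W_0$. Any two local extensions $G,G'$ of $g_1$ to $X$ vanish on $F$ and agree on $N$, so
\[G^m-G'^m\in\II_N\cap\II_F^m\subset\JJ.\]
Thus the functions $G^m$ define a section over $U$ of the sheaf $\OO_X/\JJ$, which is supported in $N$. By Lemma \ref{l-nadel} it lifts to a holomorphic function $f$ on $U$, and $f=g_1^m$ on $W_0\cap U$. As $W_0$ meets $F$, it follows from \eqref{e-const} that $g_1$ vanishes on a non-empty open subset of $W_0$. This is impossible, because $W_0$ is irreducible.
\end{proof}

Hence $f_1,\dots,f_l$ cut out $F$ in a neighborhood of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-crit}]
By Stein factorization we may assume that $\pi$ is surjective with connected fibers. Let $p:X\to Z$ be the topological quotient which collapses each fiber of $\pi$ to a point. Since $\pi$ is proper and $N$ is closed, $Z$ is locally compact Hausdorff and $p$ is proper. Put $\OO_Z=p_*\OO_X$. It suffices to show that $(Z,\OO_Z)$ is a normal complex space near the image of each fiber $F=\pi^{-1}(t)$.

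Let $g$ be the composition of $\pi$ with a local embedding $(T,t)\subset(\CC^r,0)$. By Proposition \ref{p-cut}, $F$ is the zero set of a holomorphic map $\mathbf f$ from a neighborhood of $F$ to $\CC^l$. Take a $p$-saturated open neighborhood $V$ of $F$, relatively compact in an open set where $\mathbf f$, $g$ and $\psi$ are defined. Choose $\eps>0$ with $|\mathbf f|>\eps$ on $\partial V$. Then $\mathbf f$ maps $U=V\cap\{|\mathbf f|<\eps\}$ properly to a ball. It is constant on the fibers of $p$, so $U$ is saturated.

Conversely, let $A\subset U$ be a compact connected analytic set of positive dimension. The maximum principle for the strictly psh function $\psi$ shows that $A\subset N$. Then $g$ is constant on $A$, so $A$ lies in a fiber of $p$. Thus the fibers of $p|_U$ are exactly the connected components of the fibers of $\mathbf f|_U$. The Stein factorization of $\mathbf f|_U$ now identifies $(p(U),p_*\OO_U)$ with a normal complex space.
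\end{proof}

\begin{corollary}\label{c-div}
Let $(X,\Delta)$ be a klt pair, $S$ a compact reduced $\Q$-Cartier divisor, and $\pi:S\to T$ a holomorphic map. Suppose that $-S$ and $-(K_X+\Delta)$ are ample on every fiber of $\pi$. Then Theorem \ref{t-crit} applies with $N=S$, and $p$ is projective.
\end{corollary}

\begin{proof}
By Lemma \ref{l-near}, both classes are K\"ahler near each fiber. If $mS$ is Cartier, then $\OO_X(mS)$ has a smooth metric of negative curvature there. For its canonical section $s$, the function $\psi=\log\|s\|^2$ is strictly psh with log poles along $S$. Finally, $-S$ is $p$-ample.
\end{proof}

\section{Existence of pl contractions}\label{s-pl}

\begin{proof}[Proof of Theorem \ref{t-pl}]
To construct $p$, we may decrease $B$ slightly and assume that $\lfloor B\rfloor=0$. For $0<\eps\ll1$, Corollary \ref{c-div} applies to the klt boundary $\Delta=(1-\eps)S+B$. It gives a projective bimeromorphic morphism $p:X\to Z$ which is an isomorphism on $X\setminus S$, and such that $p(S)=T$ as topological spaces.

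Let $F=\pi^{-1}(t)$. The class $-(K_X+S+B)$ is K\"ahler near $F$ by Lemma \ref{l-near}. Since the pair is plt, $\JJ(S+B,0)=\II_S$. By Lemmas \ref{l-psc} and \ref{l-nadel}, every holomorphic function on a neighborhood of $F$ in $S$ extends, after shrinking, to a neighborhood of $F$ in $X$. So $\OO_Z\to\pi_*\OO_S=\OO_T$ is surjective. This embeds $T$ in $Z$ in such a way that $p|_S=\pi$.

Suppose that $p$ is small, and return to the original $B$. Locally over $Z$ we have $S+B\sim_\R S'$ for an effective $\R$-divisor $S'$ having no component in common with $S+B$. Then $(1-\eps)(S+B)+\eps S'$ is a klt boundary, $\R$-linearly equivalent to $S+B$. A klt pair has a relative log canonical model, locally on the base of any projective bimeromorphic morphism (\cite[Theorem 1.3]{DHP24}, \cite[Theorem 1.8]{Fuj22}). These local models are unique, so they glue to the flip of $p$.
\end{proof}

\begin{remark}\label{r-gen}
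The construction of $p$ does not use that $X$ is K\"ahler, and for $\lfloor B\rfloor=0$ it needs only $S$ and $K_X+S+B$ to be $\R$-Cartier. It also proves the version for generalized plt pairs, \cite[Theorem 5.8]{DH23}. The one change is in Lemma \ref{l-nadel}, where the class of $L$ acquires a nef summand $\beta_Y$. Choose an exceptional divisor $E\geq0$ with $-E$ relatively ample. For small $\eps>0$, the class $\mu^*\eta-\eps E+\beta_Y$ contains a K\"ahler form over a neighborhood of $\overline U$. So the lemma holds for the ideal defined by $\Delta_Y+\eps E$ in place of $\Delta_Y$. In each of our three applications of it, a small enough $\eps$ changes neither the klt condition nor the round-downs in \eqref{e-ord}.
\end{remark}

\section{Existence of contractions in dimension 3}\label{s-three}

Throughout this section we work under the hypotheses of Theorem \ref{t-three}. Choose a $\Q$-divisor $\Delta\leq B$ close to $B$ such that $(X,\Delta)$ is klt. Replacing $\omega$ by $\omega+B-\Delta$, we have $\alpha=K_X+\Delta+\omega$. We also write $\omega$ for a K\"ahler form in this class, and we let $\theta$ be a smooth form representing $\alpha$.

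\begin{lemma}\label{l-current}
There are an analytic subset $N\subsetneq X$ containing $X_{\rm sing}$, and a function $\varphi$ which has log poles along $N$ and is smooth elsewhere, such that
\[\theta+dd^c\varphi\geq2\eps\omega\quad\text{for some }\eps>0.\]
Every $\alpha$-trivial curve lies in $N$, and every surface $S\subset N$ satisfies $\alpha^2\cdot S=0$.
\end{lemma}

\begin{proof}
Let $\mu:Y\to X$ be a projective resolution which is an isomorphism over $X_{\rm reg}$, and apply Theorem \ref{t-ct} to $\mu^*\theta$. The exceptional locus is covered by contracted curves, so it lies in $\Null(\mu^*\alpha)$. Hence $\Null(\mu^*\alpha)=\mu^{-1}(N)$ for an analytic set $N\supset X_{\rm sing}$, and $\varphi$ descends to $X$. It has log poles along $N$ because $\mu$ is proper. The inequality holds on $X_{\rm reg}$, and therefore on $X$ by normality. It shows that $\alpha$ is positive on every curve not contained in $N$.

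The strict transform of a surface $S\subset N$ is a component of $\Null(\mu^*\alpha)$. If $\alpha^2\cdot S>0$, its general point must lie on a $\mu^*\alpha$-trivial curve contained in it. But the Hodge index theorem, on a resolution of $S$, allows only finitely many such curves.
\end{proof}

We will use the following remark twice.

\begin{remark}\label{r-curve}
Let $\Gamma$ be a reduced compact space of dimension at most $1$ and $\Gamma_0$ an analytic subset. Then some holomorphic map $h:\Gamma\to\PP^1$ vanishes on $\Gamma_0$ and is non-constant on every curve not contained in $\Gamma_0$. Indeed, on the normalization of each such curve take a non-constant rational function vanishing to high order over $\Gamma_0\cup\Gamma_{\rm sing}$, and put $h=0$ on the other components.
\end{remark}

\begin{proposition}\label{p-surface}
Suppose that $N$ contains an irreducible surface $S$. Then $S$ is the only surface in $N$, and it contains every $\alpha$-trivial curve. Moreover, there is a holomorphic map $\pi:S\to\PP^1$ which contracts exactly the $\alpha$-trivial curves, and $-S$ and $-(K_X+\Delta)$ are ample on its fibers.
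\end{proposition}

\begin{proof}
Let $\nu:\bar S\to S$ be the normalization and $S'\to\bar S$ the minimal resolution. The class $a=\alpha|_{S'}$ is nef and $a^2=0$.

\begin{claim}\label{c-sign}
Every prime divisor other than $S$ is non-negative on $R$, whereas $S\cdot R<0$ and $(K_X+S)\cdot R<0$.
\end{claim}

\begin{proof}
Put $\eta=\alpha$ if $a\neq0$, and $\eta=\omega$ if $a=0$. As $\eta$ is nef, $z=\eta\cdot S$ lies in $\NA(X)$. We have $\alpha\cdot z=0$ and $\omega\cdot z>0$, the latter by the Hodge index theorem when $a\ne0$. So $z$ spans $R$, and the first assertion follows.

Near a general point of $S$ we have $\varphi=s\log|w|^2+O(1)$, where $w$ is an equation of $S$ and $s>0$. The current $\theta+dd^c\varphi-2\eps\omega-s[S]$ is positive. It has local potentials because $S$ is $\Q$-Cartier, and these are bounded near a general point of $S$. Hence $(\alpha-2\eps\omega-sS)|_{S'}$ is pseudo-effective. Intersecting with $\eta$ gives $sS\cdot z\leq-2\eps\omega\cdot z<0$.

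Finally, write $\Delta=bS+\Delta'$ with $S\not\subset\Supp\Delta'$. Since $b<1$,
\[(K_X+S)\cdot z=-\omega\cdot z+(1-b)S\cdot z-\Delta'\cdot z<0.\qedhere\]
\end{proof}

The claim applies to every surface in $N$, so $S$ is unique. It contains all curves in $R$ because $S\cdot R<0$.

Suppose first that $a=0$, and take $\pi$ constant. For $0<\delta\ll1$ the class $\alpha-\delta S$ is positive on $\NA(X)\setminus\{0\}$, hence K\"ahler by Lemma \ref{l-hp}. On $S'$, the classes $-\delta S$ and $-(K_X+\Delta)$ agree with the pull-backs of the K\"ahler classes $\alpha-\delta S$ and $\omega$. So both have positive self-intersection on $S$ and positive degree on its curves. In particular $S$ is Moishezon, and both are ample on $S$ by the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol90}.

From now on assume that $a\neq0$. Let $D$ be the different on $\bar S$, as in Lemma \ref{l-diff}.

\begin{claim}\label{c-ruling}
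There is a fibration $\phi:\bar S\to T$ onto a smooth curve which contracts exactly the $\alpha$-trivial curves. Its general fiber $C$ is $\PP^1$, and $D\cdot C<2$.
\end{claim}

\begin{proof}
Write $(K_X+S)|_{S'}=K_{S'}+\Theta$. Then $\Theta$ pushes forward to $D$, and $\Theta\geq0$ because the resolution is minimal. Claim \ref{c-sign} says that $(K_{S'}+\Theta)\cdot a<0$, so $K_{S'}\cdot a<0$. Thus $h^{2,0}(S')=0$, the K\"ahler surface $S'$ is projective, and $a$ is the class of a nef $\R$-divisor.

By the cone theorem for smooth projective surfaces, $a=a_0+\sum r_iC_i$, where $a_0$ is pseudo-effective, $K_{S'}\cdot a_0\geq0$, $r_i>0$, and the $C_i$ span $K_{S'}$-negative extremal rays. The sum is non-empty, and $a^2=0$ forces $a\cdot C_1=0$. If $C_1$ is a $(-1)$-curve, contract it and repeat: $a$ descends to a class with the same properties. We cannot end at $\PP^2$, since $a\neq0$ and $a^2=0$. So we obtain a ruling $S'\to T$ whose fiber $C$ satisfies $a\cdot C=0$.

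By the Hodge index theorem, $a$ is a positive multiple of $C$. Hence the ruling contracts exactly the $a$-trivial curves, and so it factors through $\bar S$. Also $(K_{S'}+\Theta)\cdot C<0$, which gives $D\cdot C=\Theta\cdot C<2$.
\end{proof}

It remains to descend $\phi$ to $S$, after composing it with a finite map. By Claim \ref{c-ruling}, the horizontal part of $\lfloor D\rfloor$ is either a section $\Sigma$ of $\phi$ with coefficient $1$, or zero. In the second case let $\Sigma$ be any section. By Lemma \ref{l-diff}, there is a finite union $Q\subset S$ of points and $\alpha$-trivial curves such that
\begin{equation}\label{e-cond}
\nu_*\II_\Sigma\subset\OO_S\quad\text{on }S\setminus Q.
\end{equation}
Let $\Gamma=\nu(\Sigma)$, and let $\rho$ be the composition $\bar S\to T\cong\Sigma\to\Gamma$. Then $\rho=\nu$ on $\Sigma$, and $\rho(\nu^{-1}Q)$ is finite. By Remark \ref{r-curve} there is a non-constant map $h:\Gamma\to\PP^1$ which vanishes on $\rho(\nu^{-1}Q)$. Put $g=h\circ\rho:\bar S\to\PP^1$.

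\begin{claim}
For $m\gg0$, the map $g^m$ descends to a holomorphic map $\pi:S\to\PP^1$.
\end{claim}

\begin{proof}
Let $x\in S\setminus Q$, and use an affine coordinate on $\PP^1$ which is finite on $g(\nu^{-1}x)$. Let $\tilde h\in\OO_{S,x}$ extend $h$ if $x\in\Gamma$, and put $\tilde h=0$ otherwise. Then $g-\nu^*\tilde h$ vanishes on $\Sigma$ near $\nu^{-1}x$, so $g\in\OO_{S,x}$ by \eqref{e-cond}. Thus $g$ itself descends outside $Q$.

Near $Q$, the map $g$ is a section of $\nu_*\OO_{\bar S}$ which vanishes on $\nu^{-1}Q$. The coherent algebra $\mathcal A=\OO_S[g]$ equals $\OO_S$ outside $Q$, so $\II_Q^k\mathcal A\subset\OO_S$ for some $k$. The function $g$ vanishes at every point of $\operatorname{Specan}\mathcal A$ over $Q$. By the Nullstellensatz, $g^m\in\II_Q^k\mathcal A\subset\OO_S$ for $m\gg0$.
\end{proof}

The map $\pi\circ\nu$ is the composition of $\phi$ with a finite map. So the fibers of $\pi$ are one dimensional, and $\pi$ contracts exactly the curves in $R$. Both $-S$ and $-(K_X+\Delta)$ are positive on $R$, hence ample on these fibers.
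\end{proof}

\begin{proof}[Proof of Theorem \ref{t-three}]
We first construct a bimeromorphic morphism $f:X\to Z$ onto a normal variety which contracts exactly the $\alpha$-trivial curves and is an isomorphism outside $N$. If $N$ contains a surface, this is Proposition \ref{p-surface} combined with Corollary \ref{c-div}.

If $\dim N\leq1$, Remark \ref{r-curve} gives a map $\pi:N\to\PP^1$ which contracts exactly the $\alpha$-trivial curves. Let $F$ be a connected component of a fiber. By Lemma \ref{l-near}(2), the classes $-(K_X+\Delta)=\omega-\alpha$ and $\eps\omega-\alpha$ are K\"ahler near $F$. Choose a smooth function $v$ near $F$ with $\eps\omega-\theta+dd^cv\geq0$. Adding the inequality of Lemma \ref{l-current} gives
\[dd^c(\varphi+v)\geq\eps\omega.\]
So $\varphi+v$ is strictly psh with log poles along $N$, and Theorem \ref{t-crit} provides $f$.

In both cases $-(K_X+\Delta)$ is ample on the fibers, so $f$ is projective. Relative Kawamata--Viehweg vanishing \cite[Theorem 3.7]{Nak87} gives $R^if_*\OO_X=0$ for $i>0$. Since $X$ has rational singularities, so does $Z$. By Lemma \ref{l-hp} we have $\alpha=f^*\alpha_Z$ for some $\alpha_Z\in\BC(Z)$.

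Next we show that $\alpha_Z$ is K\"ahler. Changing $\varphi$ by a smooth function, we may assume that $\theta=f^*\theta_Z$, where $\theta_Z$ represents $\alpha_Z$. The set $N_Z=f(N)$ has dimension at most $1$. As $f$ is projective, each curve in $N_Z$ is the image of a curve in $X$ which is not contracted, so $\alpha_Z$ is positive on it. By Lemma \ref{l-near}(2), there are a neighborhood $V$ of $N_Z$ and a smooth function $v$ near $\overline V$ such that $\theta_Z+dd^cv$ is K\"ahler there. On $Z\setminus N_Z\cong X\setminus N$ the form $\theta_Z+dd^c\varphi$ is K\"ahler, and $\varphi$ tends to $-\infty$ along $N_Z$. For $C\gg0$, a regularized maximum of $\varphi$ and $v-C$ equals $\varphi$ near $\partial V$ and $v-C$ near $N_Z$. Extended by $\varphi$ outside $V$, it defines a K\"ahler form in $\alpha_Z$.

Finally, suppose that $f$ contracts the divisor $S$. The singularities of $Z$ are treated as in the projective case. Let $M$ be $K_X$ or the strict transform of a Weil divisor on $Z$, and choose $t\in\Q$ with $(M+tS)\cdot R=0$. By the base point free theorem for the projective morphism $f$ \cite[\S4]{Nak87}, a multiple of $M+tS$ is the pull-back of a line bundle. Hence $Z$ is $\Q$-factorial. We can then write $K_X+B=f^*(K_Z+f_*B)+eS$, and $e>0$ because $K_X+B$ and $S$ are both negative on $R$. So discrepancies do not decrease, and they increase strictly for divisors with center in $f(S)$. Since $f$ is an isomorphism over $Z\setminus f(S)$, the pair $(Z,f_*B)$ is dlt.
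\end{proof}

\section{The cone theorem and minimal models}\label{s-mmp}

We conclude with the argument of \cite[\S7]{DH23}. Besides the existence of flips, it uses three known results, none of which was needed above. A compact K\"ahler dlt $3$-fold has a small projective $\Q$-factorialization \cite[\S2]{DH20}. A projective $(K_X+B)$-negative extremal contraction of a dlt $3$-fold contracts a rational curve $\Gamma$ with $-(K_X+B)\cdot\Gamma\leq6$ \cite[Theorem 1.23]{DO24}. Every sequence of dlt flips of compact K\"ahler $3$-folds terminates \cite[Theorem 3.3]{DO24}.

\begin{proof}[Proof of Corollary \ref{c-mmp}]
Push-forward by a bimeromorphic morphism is surjective on the cones $\NA$ \cite[Proposition 3.14]{HP16}, so we may assume that $X$ is $\Q$-factorial. Fix a K\"ahler class $\omega_0$ and let $P$ be the compact slice $\{\omega_0=1\}$ of $\NA(X)$. By Straszewicz's theorem, $P$ is the closed convex hull of its exposed points.

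Let $R$ be the ray through an exposed point at which $K_X+B$ is negative. By Lemma \ref{l-hp}, $R=\alpha^\perp\cap\NA(X)$ for a nef class $\alpha$, and $t\alpha-(K_X+B)$ is K\"ahler for $t\gg0$. In particular $\alpha$ is big. Theorem \ref{t-three} contracts $R$, so $R$ is spanned by a rational curve of the required degree. Choose one such curve $\Gamma_i$ for each of these rays.

Curves of bounded $\omega_0$-degree have only finitely many classes. Hence there are at most countably many $\Gamma_i$, and the corresponding points of $P$ accumulate only on $(K_X+B)^\perp$. Together with $P\cap\{K_X+B\geq0\}$ they form a compact set. Its convex hull is compact and contains every exposed point, so it equals $P$. This proves (1).

If $K_X+B$ is not nef, it is negative at some exposed point of $P$. Contract the corresponding ray, and flip it if the contraction is small. The new variety is projective over the K\"ahler variety $Z$, hence K\"ahler. As usual, the new pair is $\Q$-factorial and dlt with pseudo-effective log canonical class, so we may continue. The dimension of the span of the divisors in $H_4(X,\R)$ is unchanged by a flip and drops under a divisorial contraction. Termination of flips now gives (2).
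\end{proof}

\end{document}
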